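\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\noindent{\bf Proof.\,}}{\hfill$\Box$\medskip}
\newenvironment{proofcite}[1]{\noindent{\bf Proof of #1.\,}}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\begin{center}{\bf #1}\end{center}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\begin{document}

\title{Packing $3$-colorable and $K_t$-free graphs\\ beyond the Bollob\'as--Eldridge--Catlin bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_1$ and $G_2$ be $n$-vertex graphs with maximum degrees $\Delta_1$ and $\Delta_2$, and let $d=\min\{\Delta_1,\Delta_2\}$. Suppose that $G_1$ is $3$-colorable, or triangle-free, or more generally has neighborhoods of bounded chromatic number. We show that $G_1$ and $G_2$ pack whenever $\Delta_1\Delta_2\le cn\log d$, and that this is best possible up to the constant $c$. For $K_t$-free $G_1$ we lose only a factor of $\log\log d$. It follows that the Bollob\'as--Eldridge--Catlin conjecture holds for all large $n$ when one of the two graphs has bounded clique number. It also follows that, in a tripartite graph with $N$ vertices in each class, the minimum partite degree that forces every balanced spanning tripartite graph of maximum degree $\Delta\le\sqrt N$ is $(1-\Theta(\log\Delta/\Delta))N$.
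\end{abstract}

\section{Introduction}

Let $H$ and $G$ be graphs of the same order. A basic question of extremal graph theory asks how large $\delta(G)$ must be to force a copy of $H$ in $G$. If $H$ consists of disjoint copies of a fixed graph, the answer is governed by the colorings of that graph, by theorems of Hajnal and Szemer\'edi~\cite{HaSz}, Alon and Yuster~\cite{AlYu}, and K\"uhn and Osthus~\cite{KO}.

The same is true of multipartite hosts. Write ${\cal G}_r(N)$ for the set of $r$-partite graphs whose classes all have size $N$, and $\bar\delta(G)$ for the least number of neighbors that a vertex has in a class other than its own. Magyar and Martin~\cite{MM}, for $r=3$, and Keevash and Mycroft~\cite{KM}, for all $r$, showed that $\bar\delta(G)\ge(1-1/r)N+1$ forces a $K_r$-factor when $N$ is large. Martin and Zhao~\cite{MZ} (see also~\cite{HMZ}) showed that if $N$ is a large multiple of $h$, then any $G\in{\cal G}_3(N)$ with $\bar\delta(G)\ge 2N/3+2h-1$ can be tiled by any $3$-colorable graph of order $h$.

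Here we allow the components of $H$ to be arbitrarily large. The maximum degree of $H$ then matters, and the problem is usually stated in terms of the complement of $G$. Two $n$-vertex graphs $G_1,G_2$ {\bf pack} if the complement of $G_2$ contains a copy of $G_1$. Let $\Delta_i=\Delta(G_i)$. Sauer and Spencer~\cite{SS} proved that the graphs pack if $\Delta_1\Delta_2<n/2$. The central conjecture in the area is the following generalization of the Hajnal--Szemer\'edi Theorem.

\begin{conjecture}[Bollob\'as--Eldridge~\cite{BE}, Catlin~\cite{Catlin}]\label{conj:BEC}
If $(\Delta_1+1)(\Delta_2+1)\le n+1$, then $G_1$ and $G_2$ pack.
\end{conjecture}

Aigner and Brandt~\cite{AB} settled the case $\Delta_1=2$, and Csaba, Shokoufandeh and Szemer\'edi~\cite{CSS} settled $\Delta_1=3$ for large $n$. When both degrees are large, Kaul, Kostochka and Yu~\cite{KKY} proved the conjecture with $0.6n$ in place of $n$, and Kun~\cite{Kun} announced an asymptotic version. Very recently, Lin and Yang proved it for every fixed $\Delta_1$ and large $n$.

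\begin{theorem}[Lin--Yang~\cite{LY}]\label{thm:LY}
For every $\Delta$ there is an $n_0$ such that Conjecture~\ref{conj:BEC} holds whenever $\Delta_1\le\Delta$ and $n\ge n_0$.
\end{theorem}

The standard extremal examples contain large cliques, so one expects that sparser graphs are easier to pack. Csaba~\cite{Csaba} improved on the conjectured bound for bipartite $G_1$ of bounded degree. There are also results for graphs of small degeneracy~\cite{BKN}, and for graphs of bounded codegree or without short even cycles~\cite{CK1,CK2}. Our main theorem shows that excluding cliques from just one of the graphs changes the order of magnitude of the bound. All logarithms are natural.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$, and for each $t\ge3$ a constant $c_t>0$, with the following property. Let $G_1,G_2$ be $n$-vertex graphs with $d=\min\{\Delta_1,\Delta_2\}\ge16$. Then $G_1$ and $G_2$ pack in each of the following cases.
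\begin{enumerate}
\item Every neighborhood in $G_1$ induces an $r$-colorable graph, and
\[\Delta_1\Delta_2\le c\,n\,\frac{\log d}{\log 2r}.\]
\item $G_1$ is $K_t$-free, and
\[\Delta_1\Delta_2\le c_t\,n\,\frac{\log d}{\log\log d}.\]
\item For some $f$ with $2\le f\le d$, every edge of $G_1$ is in at most $\Delta_1/f$ triangles, and $\Delta_1\Delta_2\le c\,n\log f$.
\end{enumerate}
\end{theorem}

Nothing is assumed about $G_2$ except its maximum degree. Either degree may be the larger one, and both may grow with $n$. Case (1) includes all triangle-free graphs and all graphs of bounded chromatic number. For fixed $r$ it is best possible up to the constant, even if both graphs are bipartite.

The hypothesis of Conjecture~\ref{conj:BEC} implies that $\Delta_1\Delta_2\le n$. So case (2) proves the conjecture for $K_t$-free $G_1$ once $d$ exceeds a constant depending on $t$. Theorem~\ref{thm:LY} covers the smaller values of $d$, and we obtain the following.

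\begin{corollary}\label{cor:BEC}
For every $t$ there is an $n_0$ such that Conjecture~\ref{conj:BEC} holds whenever $n\ge n_0$ and one of the two graphs is $K_t$-free.
\end{corollary}

The packing that we construct can be made to respect given vertex partitions. This answers the spanning version of the question studied in~\cite{MZ}, up to the constant in the second term.

\begin{corollary}\label{cor:partite}
For every $r\ge2$ there are $\gamma>0$ and $\Delta_0$ such that the following hold for $\Delta\ge\Delta_0$ and $N\ge\Delta^2$.
\begin{enumerate}
\item If $G,H\in{\cal G}_r(N)$ satisfy $\bar\delta(G)\ge(1-\gamma\log\Delta/\Delta)N$ and $\Delta(H)\le\Delta$, then $H$ embeds in $G$, with each class mapped onto the corresponding class.
\item Every $N$-vertex graph $G$ with $\delta(G)\ge(1-\gamma\log\Delta/\Delta)N$ contains every $r$-colorable $N$-vertex graph $H$ with $\Delta(H)\le\Delta$.
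\end{enumerate}
Both statements are false for $\gamma=21$.
\end{corollary}

We do not settle Conjecture~\ref{conj:BEC} when both graphs contain large cliques, and we do not determine whether the factor $\log\log d$ in case (2) is needed.

Taking $G_2$ to be a union of disjoint cliques turns a packing into a coloring of $G_1$. Thus Theorem~\ref{thm:main} is a packing version of the coloring theorems of Johansson~\cite{Jo} and of Alon, Krivelevich and Sudakov~\cite{AKS}. Our weights, our potential function, the ``boosts'' of Step~4 and Lemma~\ref{lem:split} are adapted from Johansson's method; see~\cite{MR,BGG}. Zhang~\cite{Zh1} recently combined a weighted nibble with Hall's condition to pack independent transversals, and obtained a logarithmic gain for correspondence packing of bipartite graphs~\cite{Zh2}. We also recall an announcement by Allen, B\"ottcher, Skokan and Sudakov of the bound in Corollary~\ref{cor:partite}(2) for bipartite $H$ of not too large degree, together with its sharpness. We have not been able to consult that work, and claim no priority for that case.

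The difficulty beyond coloring is that every vertex of $G_2$ must be used exactly once, while Johansson's method discards a constant fraction of the available weight. We overcome this by cutting the vertices of each round into small random blocks. Hall's condition survives the loss inside every block, so each round ends with a perfect matching and no vertices are left over. The Regularity Lemma is not used.

Section~\ref{sec:tools} collects the tools. In Section~\ref{sec:packing} we state a partite packing theorem, deduce the upper bounds above from it, and prove it. The constructions that show sharpness are in Section~\ref{sec:lb}.

\section{Tools and Definitions}\label{sec:tools}

\subsection{The Local Lemma and concentration}

The first lemma is the lopsided Local Lemma~\cite{ES,AS}, with the value $2\Pr(A)$ assigned to each event $A$.

\begin{lemma}[Local Lemma]\label{lem:LLL}
Let $\cal A$ be a finite family of events with a reflexive symmetric relation $\sim$. Suppose that, for each $A\in\cal A$, conditioning on the non-occurrence of any set of events unrelated to $A$ does not increase the probability of $A$. If $\sum_{A'\sim A}\Pr(A')\le1/4$ for every $A$, then with probability at least $\exp(-4\sum_{A}\Pr(A))$ no event of $\cal A$ occurs.
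\end{lemma}

\begin{lemma}[Bounded differences~\cite{McD}]\label{lem:McD}
Let $F$ be a function of independent random variables which changes by at most $c_i$ when the $i$th variable is changed. Then ${\rm Var}\,F\le\sum c_i^2$ and $\Pr(|F-\E F|\ge\lambda)\le2\exp(-2\lambda^2/\sum c_i^2)$.
\end{lemma}

\begin{definition}
Let $U,V$ be disjoint sets with $|U|=|V|\ge M$. Fix a family of {\bf blocks}, each having between $M$ and $2M$ slots for $U$ and the same number of slots for $V$, with $|U|$ slots of each kind in total. An {\bf arrangement} places $U$ and $V$ bijectively in their slots. An {\bf exchange} swaps two vertices of $U$ or two vertices of $V$. A {\bf pattern} is a set of blocks with a prescribed occupant for each of their slots. Its {\bf elements} are these blocks and these occupants.
\end{definition}

The remaining three lemmas of this section are proved in Section~\ref{sec:lemmas}.

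\begin{lemma}\label{lem:arr}
Choose an arrangement uniformly at random.
\begin{enumerate}
\item Let $F$ change by at most $\kappa$ under an exchange. Suppose that $F$ is determined by the contents of the blocks that meet a given set of at most $z$ vertices, or by the contents of one given block, in which case put $z=1$. Then
\[\Pr(|F-\E F|>\lambda+4\kappa)\le2\exp\left(-\frac{\lambda^2}{8Mz\kappa^2}\right).\]
This remains true, with $\E F$ still the unconditional mean, if we condition on the slots of up to four vertices.
\item Let $Q$ be a pattern. Conditioning on the non-occurrence of patterns that share no element with $Q$ does not increase the probability that $Q$ occurs.
\end{enumerate}
\end{lemma}

\subsection{Weighted matchings and weighted partitions}

The {\bf lines} of a product $A\times C$ are its {\bf rows} $\{x\}\times C$ and its {\bf columns} $A\times\{y\}$. Given a function $w$ on $A\times C$, we measure its distance from the constant $1$ by
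\[\Psi(A\times C)=\frac1{|A|^2}\sum_{x,x'\in A}|h(x,x')|,\]
where
\[h(x,x')=\frac1{|C|}\sum_{y\in C}\big(w(x,y)-1\big)\big(w(x',y)-1\big).\]

\begin{lemma}[Matching Lemma]\label{lem:match}
Let $|A|=|C|=q$ and $m\ge10^4$, and let $0\le w^*\le w\le m$ be functions on $A\times C$. Suppose that, on every line, the average of $w$ is at least $0.9$ and the average of $w-w^*$ is at most $0.1$. Suppose also that $\Psi(A\times C)\le m^{-3}$. Then there is a random perfect matching between $A$ and $C$ that contains each pair $e$ with probability at most $4w^*(e)/q$.
\end{lemma}

\begin{lemma}[Splitting Lemma]\label{lem:split}
Let $t\ge2$, $0<\xi\le1$ and $\Lambda>0$. Let $\mu$ assign nonnegative masses, of total at most $\Lambda$, to the vertices of a $K_t$-free graph. Then there is a partition of the vertex set, with empty parts allowed, and a probability distribution $\pi$ on the parts, such that for every part $I$ and every $u\in I$,
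\[\pi(I)\ge(\xi/2)^t\qquad\mbox{and}\qquad\mu(N(u)\cap I)\le2^t\xi\Lambda\,\pi(I).\]
\end{lemma}

\section{The Partite Packing Theorem}\label{sec:packing}

Let $X=V(G_1)$ and $Y=V(G_2)$. We call two pairs $(x,y),(x',y')\in X\times Y$ {\bf adjacent} if $xx'\in E(G_1)$ and $yy'\in E(G_2)$. A packing is then a perfect matching between $X$ and $Y$ with no two adjacent pairs.

\begin{theorem}\label{thm:partite}
For every $k$ there is an $a_0$ such that the following holds. Let each of $X$ and $Y$ be partitioned into $k$ classes of size $N$. Let $\Delta(G_1)\le a$ and $\Delta(G_2)\le b$, where $a$ is an integer, $a_0\le a\le b$ and $L:=ab/N\ge1$. Suppose that one of the following holds for some $i\in\{1,2\}$:
\begin{itemize}
\item[(a)] every neighborhood in $G_i$ is $r$-colorable, and $R=r$;
\item[(b)] $G_i$ is $K_t$-free, and $R=(2^{t+14}L)^t$;
\item[(c)] every edge of $G_i$ is in at most $2^{-4010L}\Delta(G_i)$ triangles, and $R=1$.
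\end{itemize}
If $L\log 2R\le10^{-7}\log a$, then there is a packing that matches each class of $X$ to the corresponding class of $Y$.
\end{theorem}

\begin{proofcite}{Theorem~\ref{thm:main}}
Write the assumed bound on $\Delta_1\Delta_2$ as $Ln/2$. If $L<1$, the theorem of Sauer and Spencer applies, so let $L\ge1$. If $c$ and $c_t$ are small, this forces $d\ge a_0$. Apply Theorem~\ref{thm:partite} with $k=1$, $a=d$ and $b=Ln/d$, interchanging the two graphs if necessary.

In case (1) we have $L\log2R=2c\log d$. In case (2) we have $L\le\log d$, so $\log2R=O_t(\log\log d)$. In case (3) we have $L=2c\log f$, so $2^{4010L}\le f$. In each case the hypotheses hold when $c$ or $c_t$ is small enough.
\end{proofcite}

\begin{proofcite}{Corollary~\ref{cor:partite}}
Put $\gamma=10^{-7}/(r\log2r)$, $L=r\gamma\log\Delta$, $a=\Delta$ and $b=LN/\Delta$. For large $\Delta$ we have $L\ge1$ and hence $b\ge a$. Let $G_1=H$. For (1), let $k=r$ and let $G_2$ consist of the nonedges of $G$ between different classes. For (2), let $k=1$ and let $G_2$ be the complement of $G$. Theorem~\ref{thm:partite}(a) gives the embedding. The last assertion follows from Propositions~\ref{prop:LB1} and~\ref{prop:LB2}.
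\end{proofcite}

\step{Proof of Theorem~\ref{thm:partite}}

We assume throughout that $a$ is large in terms of $k$. The constants hidden by $O(\cdot)$ are absolute. Our parameters are
\[m=\lfloor a^{1/1000}\rfloor,\qquad M=m^{20},\qquad T=m^{100},\qquad\eps=m^{-150},\qquad\eta=m^{-140}.\]
The hypothesis gives $L\le\log a=O(\log m)$, $b\le N$ and $(2R)^{4001L}\le m$. Put $\nu=N/T$, $\alpha=a/T$ and $\beta=b/T$, so that
\begin{equation}\label{eq:ratios}
\frac{\alpha\beta}{\nu}=\frac LT,\qquad\frac\beta\nu=\frac La,\qquad\frac\alpha\nu=\frac Lb.
\end{equation}
Since $b/\sqrt a\ge N/a^{3/2}$ and $b/\sqrt a\ge\sqrt b\ge N^{1/4}$, we also have
\begin{equation}\label{eq:compare}
2kN\exp(-b/\sqrt a)<\exp(-N/a^2)\le\exp\big(-4kN\exp(-m)\big).
\end{equation}
We use (\ref{eq:compare}) twice, each time to combine the Local Lemma for rows with a union bound for columns.

\step{Step 1: Dividing the vertices into rounds}

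We split each class of $X$ and each class of $Y$ into $T$ sets. This gives sets $X_j,Y_j$ for $1\le j\le kT$, where $X_j$ and $Y_j$ lie in corresponding classes. We require that, for every $j$,
\begin{itemize}
\item $|X_j|=|Y_j|=:n_j$ lies between $\nu/2$ and $2\nu$;
\item each vertex of $X$ has at most $3\alpha$ neighbors in $X_j$;
\item each vertex of $Y$ has at most $3\beta$ neighbors in $Y_j$.
\end{itemize}

To split $X$, first cut each class into pieces of size between $a$ and $2a$, and then give the vertices independent uniform labels from $\{1,\dots,T\}$. A piece is bad if some label appears on it less than half or more than twice as often as expected. A neighborhood is bad if some label appears on it more than $3\alpha$ times. By the Chernoff bound, each of these events has probability at most $\exp(-\sqrt a)$. Each shares vertices with $O(a^2)$ others, so Lemma~\ref{lem:LLL} avoids them all.

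Now split each class of $Y$ uniformly at random into sets of the required sizes. A vertex has at most $2\beta$ neighbors in $Y_j$ on average, and $\beta\ge b^{0.9}\ge N^{0.45}$. So the Chernoff bound and a union bound suffice.

Let $P_j=X_j\times Y_j$. From now on, ``pair'' means a member of some $P_j$, and $N(u)$ is the set of pairs adjacent to the pair $u$. Note that $|N(u)\cap P_j|\le9\alpha\beta$. In round $s$ we will {\bf select} a perfect matching from $P_s$.

\step{Step 2: The weights and the invariants}

At the start of round $s$, each pair $u\in P_j$ with $j\ge s$ has a {\bf weight} $w(u)$, which is either $0$ or lies in $[1,(2R)^{4001L}]$. In particular $w(u)\le m$. We call $u$ {\bf frozen} if $w(u)\ge(2R)^{4000L}$. The {\bf mass}, {\bf load} and {\bf potential} of $u$ are
\[\mu(u)=\frac{w(u)}{n_j},\qquad\ell(u)=\sum_{j'\ge s}\mu(N(u)\cap P_{j'}),\]
\[\phi(u)=w(u)\left(\frac{\log w(u)}{\log2R}+32\,\ell(u)\right),\]
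where $0\log0=0$. A neighbor $(x',y')$ of $u$ can be chosen in at most $a\cdot3\beta$ ways, and its mass is at most $2\max w/\nu$. Hence
\begin{equation}\label{eq:load}
\ell(u)\le6L\max w\le6Lm\qquad\mbox{and}\qquad0\le\phi(u)\le m^3.
\end{equation}

We maintain the following conditions at the start of round $s$, for every $j\ge s$.
\begin{itemize}
\item[(I0)] No two selected pairs are adjacent. A pair of $P_j$ that is adjacent to a selected pair has weight $0$ or is frozen.
\item[(I1)] On each line of $P_j$, the average of $w$ is at least $1-s\eta$.
\item[(I2)] On each line of $P_j$, the average of $\phi$ is at most $192L+s\eta$.
\item[(I3)] $\Psi(P_j)\le s\eta$.
\end{itemize}
For $s=1$ we take $w\equiv1$, and the conditions hold by (\ref{eq:load}). It remains to carry out round $s$ so that they hold for $s+1$. Note that $s\eta\le m^{-30}$.

Call a pair of $P_s$ {\bf heavy} if it is frozen or has load more than $125L$. A heavy pair $u$ has $\phi(u)\ge4000Lw(u)$. By (I2), therefore,
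\begin{equation}\label{eq:heavy}
\mbox{the heavy pairs on any line of $P_s$ have total weight at most $n_s/20$.}
\end{equation}
The pairs and lines of the sets $P_j$ with $j>s$ are called {\bf future} pairs and lines.

\step{Step 3: Forming the blocks}

Take a uniformly random arrangement of $U=X_s$ and $V=Y_s$. We identify a block with the set $A\times C$ of pairs formed by its occupants, and we let $S\subseteq P_s$ be the union of the blocks. For distinct $e,e'\in P_s$,
\begin{equation}\label{eq:inS}
\Pr(e\in S)\le2M/n_s,\qquad\Pr(e,e'\in S)=O(M^2/\nu^2).
\end{equation}

A pair of $S$ is {\bf spoiled} if it is adjacent to another pair of $S$. For $e\in S$, put $w^*(e)=0$ if $e$ is heavy or spoiled, and $w^*(e)=w(e)$ otherwise. A block is {\bf good} if $w$ and $w^*$ satisfy the hypotheses of Lemma~\ref{lem:match} on it. The next lemma is proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:good}
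Let $x\in X_s$. Conditioned on the slots of up to two vertices, the block containing $x$ is good with probability at least $1-\exp(-m)$.
\end{lemma}

Now let $u$ be a future pair. We say that $u$ is {\bf crowded} if it has at least two neighbors in $S$, and that $u$ is {\bf hit by} $e$ if $e$ is its only neighbor in $S$. If $u$ is hit by $e$, let $g(u)$ be the total mass of the future pairs $u'\in N(u)$ that are adjacent to some $e'\ne e$ in the block of $e$. Otherwise let $g(u)=0$. Write $\ell_s(u)=\mu(N(u)\cap P_s)$, and define
\[D(u)=\begin{cases}
w(u)\big(16w(e)/M+32g(u)-32\ell_s(u)\big)&\mbox{if $u$ is hit by $e$,}\\
-32\,w(u)\ell_s(u)&\mbox{if $u$ is not hit.}
\end{cases}\]
Step~4 will show that $D(u)$ bounds the expected change in $\phi(u)$. By (\ref{eq:load}), $|D(u)|\le m^3$. A future line is {\bf good} if at most an $\eps$-fraction of its pairs are crowded and the average of $D$ on it is at most $\eps$.

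We first estimate the expectations. By (\ref{eq:ratios}) and (\ref{eq:inS}),
\[\Pr(u\mbox{ is crowded})\le(9\alpha\beta)^2\,O(M^2/\nu^2)=O(L^2m^{-160})\le\eps/2.\]
Summing over $u'\in N(u)$, $e\in N(u)$ and $e'\in N(u')$ in the same way gives $\E g(u)=O(\ell(u)L^2m^{-160})$. Also
\[\sum_{e\in N(u)\cap P_s}\frac{16w(e)}{M}\Pr(e\in S)\le32\ell_s(u).\]
Hence $\E D(u)\le32w(u)\E g(u)=O(L^3m^{-158})\le\eps/2$.

Consider a future row $\{x\}\times Y_j$. Its fraction of crowded pairs and its average of $D$ are determined by the blocks that meet $N(x)\cap X_s$, a set of at most $3\alpha$ vertices. An exchange involves at most two blocks. It can affect $(x,y)$ only if $y$ has a neighbor in one of them, which holds for at most $12M\beta$ vertices $y\in Y_j$. So both quantities change by $O(m^3M\beta/\nu)\le M^2/a$. By Lemma~\ref{lem:arr}(1) with $\lambda=\eps/4$, the row fails to be good with probability at most
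\[4\exp(-am^{-300}/384)\le\exp(-m),\]
even when we condition on the slots of two vertices. The same calculation with the two sides interchanged shows that a future column fails to be good with probability at most $4\exp(-bm^{-300}/384)\le\exp(-b/\sqrt a)$.

For $x\in X_s$, let $E_x$ be the event that the block of $x$ is not good. For $x\in X_j$ with $j>s$, let $E_x$ be the event that the row of $x$ is not good. For all other $x\in X$, let $E_x$ be empty. We record failures by patterns, as follows.
\begin{itemize}
\item If the row of $x$ is not good, its {\bf witness} consists of the blocks meeting $N(x)$, with their occupants.
\item If a block $A\times C$ is not good, its witness consists of that block and the blocks meeting $N(A)$, with their occupants.
\end{itemize}
Each witness is labeled by the row or block that failed. Whenever a witness occurs, that row or block fails, and has this same witness.

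Let $\cal A$ be the family of all possible witnesses. Each has at most $(2Ma+1)(4M+1)\le a^2$ elements. In any arrangement, the number of occurring witnesses that contain a given block $A\times C$, or a given occupant of it, is at most
\[\sum_{x'\in A}\ \sum_{x\in N(x')\cup\{x'\}}{\bf 1}_{E_x}.\]
We take expectations, conditioning on the slot of $x'$ and on the slot of the given occupant. This shows that the witnesses containing any one element have total probability at most $2M(a+1)\exp(-m)\le1/(4a^2)$. Similarly, all the witnesses together have total probability at most $kN\exp(-m)$.

Relate two witnesses if they share an element. By Lemmas~\ref{lem:LLL} and~\ref{lem:arr}(2), no witness occurs with probability at least $\exp(-4kN\exp(-m))$. By (\ref{eq:compare}), this exceeds the probability that some future column fails.

We may therefore fix an arrangement in which all blocks and all future lines are good.

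\step{Step 4: Matching the blocks and updating the weights}

Let $e\in S$ be a pair that is not heavy. We claim that the future pairs in $N(e)$ have a partition, with a probability distribution $\pi_e$ on the parts, such that
\begin{equation}\label{eq:split}
\pi_e(I)\ge1/R\qquad\mbox{and}\qquad\mu(N(u)\cap I)\le\pi_e(I)/64
\end{equation}
for every part $I$ and every $u\in I$. Projection onto the $i$th coordinate is a graph homomorphism from $N(e)$ to a neighborhood in $G_i$. In case (a), we can thus take $r$ independent sets with the uniform distribution. In case (b), $N(e)$ is $K_t$-free, and we apply Lemma~\ref{lem:split} with $\Lambda=125L$ and $\xi=2^{-t-13}/L$. In case (c), we take a single part. Counting as for (\ref{eq:load}), with the $i$th coordinate chosen first, shows that the common neighbors of $e$ and $u$ have mass at most $2^{-4010L}\cdot6L\cdot2^{4001L}\le1/64$. This proves the claim.

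Now perform the following experiment in each block, independently of the other blocks.
\begin{itemize}
\item Select a random perfect matching of the block, as given by Lemma~\ref{lem:match}. Let $p_e$ be the probability that $e$ is selected, so that $p_e\le4w^*(e)/M\le1/2$.
\item {\bf Boost} each unselected pair $e$ independently with probability $p_e/(1-p_e)$. Each boosted pair $e$ independently chooses a part $I_e$ according to $\pi_e$.
\end{itemize}
Thus $e$ is selected with probability $p_e$ and is boosted with probability $p_e$. A future pair $u$ receives the new weight $w'(u)=w(u)Z(u)$, where $Z(u)$ is defined as follows. If $u$ is crowded, then $Z(u)=0$. If $u$ is not frozen and is hit by $e$, then
\[Z(u)=\begin{cases}
0&\mbox{if $e$ is selected, or if $e$ is boosted and $u\notin I_e$,}\\
2/\pi_e(I_e)&\mbox{if $e$ is boosted and $u\in I_e$,}\\
1&\mbox{otherwise.}
\end{cases}\]
In all remaining cases $Z(u)=1$. We write $\ell',\phi',h',\Psi'$ for the quantities computed from $w'$ at the start of round $s+1$.

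The new weights lie in the permitted range, since $Z(u)\le2R$ and frozen weights do not increase. A selected pair has positive weight and is neither frozen nor spoiled, so it is not adjacent to any other selected pair. Each of its future neighbors either stays frozen or gets weight $0$. Hence (I0) holds for $s+1$, whatever the outcome.

If $u$ is not crowded, then $\E Z(u)=1$. We now show that every future pair satisfies
\begin{equation}\label{eq:drift}
\E\phi'(u)\le\phi(u)+D(u).
\end{equation}
If $u$ is crowded, then $\phi'(u)=0$, and the right side is nonnegative because $\ell_s(u)\le\ell(u)$. If $Z(u)$ is identically $1$, then (\ref{eq:drift}) follows from $\E\ell'(u)\le\ell(u)-\ell_s(u)$.

In the remaining case, $u$ is not frozen and is hit by a pair $e$ with $p_e>0$. Let $I$ be the part containing $u$ in the partition for $e$. Then
\[\E[Z(u)\log Z(u)]=2p_e\log\big(2/\pi_e(I)\big)\le2p_e\log2R.\]
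Let $u'\in N(u)$ be a future pair. We bound $\E[Z(u)Z(u')]$ in three cases.
\begin{itemize}
\item Suppose that $u'$ is not frozen and is hit by $e$. The expectation is $1-2p_e+4p_e/\pi_e(I)$ if $u'\in I$, and is $1-2p_e$ otherwise.
\item Suppose that $u'$ is not frozen and is hit by another pair of the block of $e$. Given the selected matching, $Z(u)$ is independent of $Z(u')$ and has mean at most $1/(1-p_e)\le2$. So the expectation is at most $2$.
\item In every other case, $Z(u)$ and $Z(u')$ are independent, and the expectation is at most $1$.
\end{itemize}
Summing over $u'$ and using (\ref{eq:split}), we get
\[\E[Z(u)\ell'(u)]\le\ell(u)-\ell_s(u)+p_e/16+g(u).\]
Therefore
\[\E\phi'(u)-\phi(u)\le w(u)\big(4p_e+32g(u)-32\ell_s(u)\big)\le D(u),\]
which proves (\ref{eq:drift}).

\step{Step 5: Restoring the invariants}

Every future line is good. So, on each such line, the expected average of $w'$ is at least the average of $w$ minus $m\eps$. By (\ref{eq:drift}), the expected average of $\phi'$ is at most the average of $\phi$ plus $\eps$. Say that the line {\bf deviates} if either of these two averages differs from its expectation by more than $\eps$. A line that does not deviate satisfies (I1) and (I2) for $s+1$.

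Fix a future row $\{x\}\times Y_j$, and change the outcome of the experiment in one block $B$. This has two effects.
\begin{itemize}
\item If $B$ meets $N(x)$, then at most $6M\beta$ weights on the row may change. This alters the two averages by $O(m^3M\beta/\nu)=O(m^3ML/a)$. At most $3\alpha$ blocks meet $N(x)$.
\item The loads on the row may change. Let $d_B$ be the number of vertices of $N(x)$ that have a neighbor in $B$. At most $6M\beta d_B$ future pairs $(x',y')$ with $x'\in N(x)$ change weight. Each has mass at most $2m/\nu$ and is adjacent to at most $3\beta$ pairs of the row. This alters the average of $\phi'$ by $O(m^2ML^2d_B/a^2)$. We have $d_B\le a$ and $\sum_Bd_B\le a^2$.
\end{itemize}
So we may apply Lemma~\ref{lem:McD} with constants $c_B$ that satisfy $c_B\le M^2/a$ and $\sum_Bc_B\le M^2$. The row deviates with probability at most $4\exp(-2\eps^2a/M^4)\le\exp(-m)$. With the sides interchanged, a future column deviates with probability at most $4\exp(-2\eps^2b/M^4)\le\exp(-b/\sqrt a)$.

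We turn to (I3). Fix $j>s$ and $x,x'\in X_j$. Call $y\in Y_j$ exceptional if one of $(x,y)$ and $(x',y)$ is crowded, or if both are hit by pairs of the same block. For any other $y$, the factors $Z(x,y)$ and $Z(x',y)$ are independent with mean $1$, so the term of $y$ in $h(x,x')$ is preserved in expectation.

Let $q(x,x')$ count the blocks that meet both $N(x)$ and $N(x')$. The fraction of exceptional $y$ is at most $2\eps+6M\beta\,q(x,x')/n_j$. For each $x$ we have $\sum_{x'}q(x,x')\le3\alpha\cdot6M\alpha$. So the average of this fraction over $x,x'$ is at most
\[2\eps+O(M^2\alpha^2\beta/\nu^2)\le3\eps.\]
Moreover, $h'(x,x')$ depends on at most $6\alpha$ blocks, and each can change it by at most $M^2/a$. Its variance is thus at most $\eps^2$. Every term of $h$ or $h'$ has absolute value at most $m^2$, so
\[\E\Psi'(P_j)\le\Psi(P_j)+6m^2\eps+\eps.\]

One block affects at most $36M^2\alpha\beta$ weights in $P_j$, and one weight affects $\Psi'(P_j)$ by $O(m^2/\nu^2)$. By (\ref{eq:ratios}), one block changes $\Psi'(P_j)$ by at most $1/\nu$. There are at most $\nu$ blocks. By Lemma~\ref{lem:McD}, condition (I3) fails for $P_j$ at the start of round $s+1$ with probability at most $2\exp(-2\eps^2\nu)\le\exp(-b/\sqrt a)$.

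Finally, whether the row of $x$ deviates depends only on the blocks that contain a vertex within distance two of $x$. So each such event shares blocks with at most $8Ma^4$ others. By Lemma~\ref{lem:LLL}, no row deviates with probability at least $\exp(-4kN\exp(-m))$. The future columns and the sets $P_j$ number at most $2kN$ in total. By (\ref{eq:compare}), there is an outcome in which no line deviates and (I3) holds for all $j>s$.

This completes round $s$. After $kT$ rounds the selected pairs form a perfect matching that respects the classes, and by (I0) it is a packing.\hfill$\Box$

\subsection{Proofs of Lemmas}\label{sec:lemmas}

\begin{proofcite}{Lemma~\ref{lem:arr}}
(1) Reveal the slots of the given vertices, and then the other occupants of the relevant blocks, one at a time. This determines $F$ in at most $4Mz$ steps. For any two possible answers at one step, a single exchange gives a bijection between the arrangements consistent with them. So the differences of the Doob martingale are at most $\kappa$, and Azuma's inequality gives the stated bound for $\Pr(|F-\E F|>\lambda)$.

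We can move up to four vertices into prescribed slots by at most four exchanges. This turns a uniform arrangement into a uniform conditioned one, and changes $F$ by at most $4\kappa$.

(2) Let $\cal C$ be the event that none of the other given patterns occurs, and let $Q'$ be any pattern on the same blocks as $Q$. Choose a permutation $\rho$ of the vertices that preserves $U$ and $V$, sends each occupant in $Q$ to the occupant of the same slot in $Q'$, and fixes the vertices in neither pattern.

Apply $\rho$ to an arrangement in which $Q$ and $\cal C$ occur. In the result, $Q'$ occurs. Any other slot whose occupant has changed now holds a vertex of $Q$, so $\cal C$ still occurs. This map is injective, and hence $\Pr(Q\mid{\cal C})\le\Pr(Q'\mid{\cal C})$. Averaging over $Q'$ gives $\Pr(Q\mid{\cal C})\le\Pr(Q)$.
\end{proofcite}

\begin{proofcite}{Lemma~\ref{lem:match}}
By Birkhoff's theorem, it is enough to find a doubly stochastic matrix that is entrywise at most $4w^*/q$. By the max-flow min-cut theorem, one exists if
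\[\frac4q\,w^*(A'\times C')\ge|A'|+|C'|-q\]
for all $A'\subseteq A$ and $C'\subseteq C$. We may assume that the right side is positive. By the Cauchy--Schwarz inequality,
\[\big(w(A'\times C')-|A'||C'|\big)^2\le q\sum_{y\in C}\Big(\sum_{x\in A'}(w(x,y)-1)\Big)^2\le q^4m^{-3}.\]
The rest of the argument is symmetric in the two sides, so let $|A'|\le|C'|$. Then $|C'|>q/2$ and $|C\setminus C'|<|A'|$. It suffices to show that $w^*(A'\times C')\ge q|A'|/4$.

If $|A'|\le q/(10m)$, then each row has $w^*$-weight at least $0.8q-m|C\setminus C'|\ge0.7q$ on $C'$. Otherwise,
\[w^*(A'\times C')\ge q|A'|/2-q^2m^{-3/2}-0.1q|A'|\ge0.3q|A'|.\]
\end{proofcite}

\begin{proofcite}{Lemma~\ref{lem:split}}
We use induction on $t$. For $t=2$ there are no edges, and a single part will do. Let $t\ge3$. As long as some remaining vertex has remaining neighbors of total mass more than $\xi\Lambda$, remove that set of neighbors. This produces disjoint $K_{t-1}$-free sets $U_1,\dots,U_p$ of masses $\Lambda_j>\xi\Lambda$. It leaves a set $U_0$ in which every neighborhood has mass at most $\xi\Lambda$.

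For $j\ge1$, apply the induction hypothesis to $U_j$ with $\Lambda_j$ in place of $\Lambda$, and let $\pi_j$ be the resulting distribution. Give each part $I$ of $U_j$ the probability $\pi(I)=\pi_j(I)\Lambda_j/(2\Lambda)$. Then $\pi(I)\ge(\xi/2)^t$, and for $u\in I$,
\[\mu(N(u)\cap I)\le2^{t-1}\xi\Lambda_j\pi_j(I)=2^t\xi\Lambda\pi(I).\]
The unused probability is at least $1/2$. We give it to the single part $U_0$, which then satisfies both conditions.
\end{proofcite}

\begin{proofcite}{Lemma~\ref{lem:good}}
Condition also on the slot of $x$, so that its block $B$ is fixed.

We first bound $\Psi(B)$. Without conditioning, for fixed $x_1,x_2\in X_s$, the value of $h(x_1,x_2)$ computed over the $Y$-vertices of $B$ is an unbiased estimate of its value over $Y_s$, with standard deviation at most $m^2/\sqrt M$. Treating the diagonal terms separately and using (I3), we get
\[\E\Psi(B)\le2\Psi(P_s)+m^2/\sqrt M+m^2/M\le m^{-4}.\]
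An exchange changes $\Psi(B)$ by $O(m^2/M)$. By Lemma~\ref{lem:arr}(1), the conditional probability that $\Psi(B)>m^{-3}$ is at most $\exp(-2m)$.

Next fix one of the at most $4M$ slots of $B$, and condition on its occupant $v$. At most four vertices now have prescribed slots. We treat $v\in X_s$; the case $v\in Y_s$ is the same with $\alpha$ and $\beta$ interchanged. An exchange changes the average of $w(v,\cdot)$ over the $Y$-vertices of $B$ by at most $m/M$, and the same is true of the contribution of heavy pairs to this average. By (I1), (\ref{eq:heavy}) and Lemma~\ref{lem:arr}(1), with probability at least $1-\exp(-2m)$ the average is at least $0.9$ and heavy pairs contribute at most $0.06$.

It remains to count the spoiled pairs $(v,y)$ in $B$. Reveal the slots of all vertices of $X_s$, the prescribed vertices of $Y_s$, and the $Y$-vertices of all blocks other than $B$ that meet $N(v)$. If $(v,y)$ is spoiled, then $y$ is adjacent to a revealed vertex of $Y_s$ or to another $Y$-vertex of $B$.

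Fill the remaining slots of $B$ one at a time. Only $O(\alpha M)\le n_s/2$ vertices of $Y_s$ are ever revealed. So each new vertex is adjacent to an earlier one with conditional probability $O(\alpha M\beta/\nu)=O(ML/T)$. This happens $m$ or more times with probability at most $(O(M^2L/T))^m\le\exp(-2m)$. The same bound holds when the slots are filled in the opposite order. Outside these two events, at most $2m+4$ pairs $(v,y)$ of $B$ are spoiled, and they contribute at most $(2m+4)m/M\le0.04$ to the average.

Summing over the slots, $B$ fails to be good with probability at most $(12M+1)\exp(-2m)\le\exp(-m)$.
\end{proofcite}

\section{Lower bounds}\label{sec:lb}

Both constructions use a standard random bipartite graph. Let $N\ge\Delta\ge100$ and put $s=\lceil4N\log\Delta/\Delta\rceil$, so that $s\le5N\log\Delta/\Delta\le N/4$. Take the union of $\Delta$ independent uniformly random perfect matchings between two $N$-sets $A$ and $C$. Given $s$-sets $A'\subseteq A$ and $C'\subseteq C$, the probability that no edge joins them is at most $(1-s/N)^{s\Delta}\le\Delta^{-4s}$. There are at most $\binom Ns^2\le\Delta^{2s}$ choices of these sets. So there is a bipartite graph $H_0$ on $A\cup C$ with $\Delta(H_0)\le\Delta$ in which any two such sets are joined by an edge.

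\subsection{Multipartite hosts}

\begin{proposition}\label{prop:LB1}
For $r\ge2$ and $N\ge\Delta\ge100$, there are $G,H\in{\cal G}_r(N)$ with $\bar\delta(G)\ge(1-5\log\Delta/\Delta)N$ and $\Delta(H)\le\Delta$ such that no embedding of $H$ in $G$ respects the classes.
\end{proposition}

\begin{proof}
Let $H$ consist of $H_0$ on the first two classes and no other edges. Obtain $G$ from the complete $r$-partite graph by deleting the edges of a $K_{s,s}$ between the first two classes. Under any bijection that respects the classes, some edge of $H_0$ lands on a deleted edge.
\end{proof}

\subsection{Packing two bipartite graphs}

The next proposition, applied with $n\ge\Delta^2$, shows that the factor $\log d$ in Theorem~\ref{thm:main}(1) cannot be improved.

\begin{proposition}\label{prop:LB2}
For $\Delta\ge100$ and even $n\ge2\Delta$, there are bipartite $n$-vertex graphs $G_1,G_2$ with $\Delta(G_1)\le\Delta$ and $\Delta(G_2)\le20n\log\Delta/\Delta$ that do not pack.
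\end{proposition}

\begin{proof}
Let $N=n/2$ and $G_1=H_0$. Partition $n$ vertices into sets $W_1,\dots,W_p$, with $p\ge2$, each of size between $2s$ and $4s$. Form $G_2$ by joining $W_j$ completely to $W_{j+1}$ for each $j<p$. Then $G_2$ is bipartite and $\Delta(G_2)\le8s\le20n\log\Delta/\Delta$.

Consider any bijection from $V(G_1)$ to $V(G_2)$. Say that $W_j$ has type $A$ if at least half of its vertices come from $A$, and define type $C$ likewise. Every $W_j$ has at least one type, and both types occur because $|A|=|C|$. Hence there are two consecutive sets, one of type $A$ and the other of type $C$. They contain the images of $s$ vertices of $A$ and of $s$ vertices of $C$, respectively. So some edge of $G_1$ is mapped onto an edge of $G_2$.
\end{proof}

\end{document}
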